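\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem*{Poisson}{Theorem (Poisson equation)}
\newtheorem*{Regularity}{Theorem (Interior regularity)}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Short proofs for form--type Calabi--Yau equations]{Short proofs for form--type Calabi--Yau equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the theorems of Fu, Wang and Wu on the form--type Calabi--Yau equation. On an arbitrary complex torus, the required balanced metrics are written down in closed form. On a compact K\"ahler manifold, openness follows from one integration by parts, which turns the linearized equation into a contraction in $L^2$.
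\end{abstract}
\maketitle

\section{Setting and Statements}

Supersymmetric compactifications with torsion \cite{Str} lead to the search for hermitian metrics that are balanced and give a holomorphic volume form constant length. Fu, Wang and Wu \cite{FWW} posed this problem within a fixed Bott--Chern class, and proved three theorems about it. This note proves all three.

Throughout, $X$ is a compact connected complex manifold of dimension $n\ge 3$, and
\[
   D=\frac{\sqrt{-1}}{2}\,\partial\bar\partial .
\]
A hermitian metric $\omega$ is \emph{balanced} if $\omega^{n-1}$ is closed \cite{Mic}. Fix a hermitian metric $\omega_0$, and let $\mathcal P(\omega_0)$ consist of the real $(n-2,n-2)$--forms $\psi$ of class $C^2$ with $\omega_0^{n-1}+D\psi>0$. Each such $\psi$ determines a metric $\omega_\psi$ by
\[
   \omega_\psi^{n-1}=\omega_0^{n-1}+D\psi ,
\]
and $\omega_\psi$ is balanced when $\omega_0$ is. If $\Omega$ is a nowhere vanishing holomorphic $n$-form, then every metric $\omega$ satisfies
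\begin{equation}\label{eq:norm}
   \|\Omega\|_\omega^2\,\omega^n=\|\Omega\|_{\omega_0}^2\,\omega_0^n .
\end{equation}
Making $\|\Omega\|_{\omega_\psi}$ constant therefore means prescribing $\omega_\psi^n$ up to a constant factor. This is the \emph{form--type Calabi--Yau equation}.

The first theorem determines which constants occur on a torus. Brackets denote Bott--Chern classes.

\begin{theo}[{\cite[Theorem 1]{FWW}}]\label{th:torus}
Let $T^n=\mathbb C^n/\Lambda$ be a complex torus, $n\ge3$. Let $\omega_0$ be a metric with constant coefficients, and $\Omega$ a holomorphic $n$-form with $\|\Omega\|_{\omega_0}=1$. Given $C_0>0$, consider the metrics $\omega$ with
\[
   [\omega^{n-1}]=[\omega_0^{n-1}],\qquad \|\Omega\|_\omega=C_0 .
\]
\begin{enumerate}
\item\label{it:uni} If $C_0\le1$ and $\omega$ is such a metric, then $C_0=1$ and $\omega=\omega_0$.
\item\label{it:ext} If $C_0>1$, then such a metric exists.
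\end{enumerate}
\end{theo}

In \cite{FWW}, part \eqref{it:ext} is obtained by perturbing two diagonal entries of $\omega_0^{n-1}$ by functions of one coordinate. This leads to a Poisson equation, whose solvability condition is met by studying a singular integral depending on a parameter and applying the intermediate value theorem. We keep their idea of using one coordinate, but perturb an \emph{off-diagonal} entry by a character of the torus. The determinant sees only the modulus of that entry, so it is constant, and no equation is left to solve.

Part \eqref{it:uni} is a special case of the second theorem. Here the argument of \cite{FWW} is already a few lines long, and we claim nothing new for it.

\begin{theo}[{\cite[Theorem 2]{FWW}}]\label{th:unique}
Let $\omega_0$ be a K\"ahler metric on $X$, and $\Omega$ a holomorphic $n$-form with $\|\Omega\|_{\omega_0}=1$. If $\omega$ is a balanced metric, $[\omega^{n-1}]=[\omega_0^{n-1}]$, and $\|\Omega\|_\omega$ is a constant $C_0\le1$, then $\omega=\omega_0$ and $C_0=1$.
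\end{theo}

The third theorem is the openness step of the continuity method. For $\psi\in\mathcal P(\omega_0)$ put
\[
   M(\psi)=\log\frac{\omega_\psi^n}{\omega_0^n}-\log\frac{\int_X\omega_\psi^n}{\int_X\omega_0^n}.
\]
When $\psi$ is of class $C^{k+2,\alpha}$, this function belongs to
\[
   \mathcal F^{k,\alpha}(X)=\Big\{g\in C^{k,\alpha}(X);\ \int_Xe^g\,\omega_0^n=\int_X\omega_0^n\Big\}.
\]

\begin{theo}[{\cite[Theorem 3]{FWW} for $k\ge n+4$}]\label{th:open}
Suppose that $X$ carries a K\"ahler metric $\eta$, and let $\omega_0$ be any hermitian metric. Let $k\ge0$ be an integer, $0<\alpha<1$, and $f=M(\varphi)$, where $\varphi\in\mathcal P(\omega_0)$ is of class $C^{k+2,\alpha}$. Then there is $\delta>0$ such that every $g\in\mathcal F^{k,\alpha}(X)$ with $\|g-f\|_{C^{k,\alpha}}\le\delta$ equals $M(\psi)$ for some $\psi\in\mathcal P(\omega_0)$ of class $C^{k+2,\alpha}$.
\end{theo}

The equation was later solved for all smooth data, first under a curvature condition \cite{FWW2}, and then on every compact K\"ahler manifold by Tosatti and Weinkove \cite{TW}. Openness is one step in those proofs, and we use neither result.

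As in \cite{FWW}, we vary $\varphi$ by forms $u\eta^{n-2}$. The difficulty is that the linearized operator has variable coefficients and need not be self-adjoint. In \cite{FWW} it is inverted through the Lax--Milgram theorem, a maximum principle for weak solutions, Rellich's theorem and the Fredholm alternative. The shortest earlier route known to us is the one customary on closed hermitian manifolds (cf.\ \cite{TW,Sz}). There one shows that the operator is Fredholm of index zero, and finds its kernel by the strong maximum principle.

These steps can be dropped for the present operator. Up to a positive factor it is $\Delta u-\langle\chi,Du\rangle$, where $\chi$ is a positive form of trace one. Hence $|\chi|<1$, however far $\omega_\varphi$ is from $\eta$. Stokes' theorem gives $\|Du\|_{L^2}=\|\Delta u\|_{L^2}$, so a contraction yields existence and uniqueness at once. The only operator whose global solvability is quoted is the Laplacian of $\eta$. Comparing an operator with the Laplacian in this way is the classical method of Cordes \cite{Cor} and Talenti \cite{Tal}. Our observation, which we have not found in the literature, is that its smallness hypothesis holds automatically for the form--type equation.

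Section~\ref{se:unique} proves Theorems~\ref{th:torus} and~\ref{th:unique}, and Section~\ref{se:open} proves Theorem~\ref{th:open}.

\section{Uniqueness and Existence}\label{se:unique}

In local coordinates, write
\[
   \sigma_{p\bar q}=\frac{\sqrt{-1}}2\,dz_p\wedge d\bar z_q,\qquad
   dV=\sigma_{1\bar1}\wedge\cdots\wedge\sigma_{n\bar n}.
\]
We identify a real $(n-1,n-1)$--form $\Theta$ with the hermitian matrix given by
\[
   \Theta\wedge\sigma_{p\bar q}=(n-1)!\,\Theta_{p\bar q}\,dV ,
\]
and $\Theta>0$ means that this matrix is positive definite. A metric $\omega=\sum G_{p\bar q}\sigma_{p\bar q}$ has $\omega^n=n!\det G\,dV$. Differentiating in $G_{p\bar q}$ shows that $\Theta=\omega^{n-1}$ is the cofactor matrix of $G$. Thus
\begin{equation}\label{eq:root}
   \det\Theta=(\det G)^{n-1},\qquad G=(\det\Theta)^{\frac1{n-1}}\,(\Theta^{T})^{-1}.
\end{equation}
Conversely, the second formula gives each $\Theta>0$ a unique positive $(n-1)$-th root, which is as regular as $\Theta$ (cf.\ \cite{Mic}).

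Suppose that $\|\Omega\|_{\omega_0}=1$. At a point where $\omega_0=\sum\sigma_{p\bar p}$, formulas \eqref{eq:norm} and \eqref{eq:root} give
\begin{equation}\label{eq:det}
   \det(\omega^{n-1})=\|\Omega\|_\omega^{2-2n}.
\end{equation}

\subsection{Torus case}
A constant metric is K\"ahler, so Theorem~\ref{th:torus}\,\eqref{it:uni} is covered by the next subsection.

\begin{proof}[Proof of Theorem~\ref{th:torus}\,\eqref{it:ext}]
Let $\theta:\mathbb C^n\to\R$ be $2\pi$ times one of the real coordinates with respect to a basis of $\Lambda$. Then $\zeta=e^{\sqrt{-1}\theta}$ is a function on $T^n$. Write $\theta=\ell+\bar\ell$ with $\ell$ complex linear, let $a>0$ be the $\omega_0$-norm of $\ell$, and complete $z_1=\ell/a$ to unitary linear coordinates. Then
\[
   \omega_0=\sum_p\sigma_{p\bar p},\qquad \theta=a(z_1+\bar z_1),\qquad D\zeta=-a^2\zeta\,\sigma_{1\bar1}.
\]
Put $t=(1-C_0^{2-2n})^{1/2}\in(0,1)$, and define a real form on $T^n$ by
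\[
   \varphi=\frac{(n-1)!\,t}{a^2}\,\big(\zeta\,\sigma_{2\bar3}+\bar\zeta\,\sigma_{3\bar2}\big)\wedge\sigma_{4\bar4}\wedge\cdots\wedge\sigma_{n\bar n},
\]
the last product being empty if $n=3$. We have $D\varphi=-a^2\sigma_{1\bar1}\wedge\varphi$ and $\sigma_{2\bar3}\wedge\sigma_{3\bar2}=-\sigma_{2\bar2}\wedge\sigma_{3\bar3}$. So the matrix of $\omega_0^{n-1}+D\varphi$ is
\[
   \begin{pmatrix}1&0&0\\0&1&t\bar\zeta\\0&t\zeta&1\end{pmatrix}\oplus I_{n-3}.
\]
Since $|\zeta|=1$, it is positive definite with determinant $1-t^2=C_0^{2-2n}$. By \eqref{eq:det}, $\|\Omega\|_{\omega_\varphi}=C_0$.
\end{proof}

The metric itself can be read off from \eqref{eq:root}:
\[
   \omega_\varphi=C_0^{-2}\sum_{p\ne2,3}\sigma_{p\bar p}
   +C_0^{2n-4}\big(\sigma_{2\bar2}+\sigma_{3\bar3}-t\zeta\,\sigma_{2\bar3}-t\bar\zeta\,\sigma_{3\bar2}\big).
\]

\subsection{K\"ahler case}
The following argument is that of \cite{FWW}.

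\begin{proof}[Proof of Theorem~\ref{th:unique}]
At any point, let $\Theta$ be the matrix of $\omega^{n-1}$ in coordinates with $\omega_0=\sum\sigma_{p\bar p}$ there. By the arithmetic--geometric mean inequality and \eqref{eq:det},
\[
   \frac{\omega^{n-1}\wedge\omega_0}{\omega_0^n}=\frac{\tr\Theta}{n}\ge(\det\Theta)^{1/n}=C_0^{(2-2n)/n}\ge1 .
\]
Since $\omega^{n-1}-\omega_0^{n-1}$ is exact and $\omega_0$ is closed, the left side has mean $1$ with respect to $\omega_0^n$. Both inequalities are therefore equalities everywhere. Thus $C_0=1$ and $\Theta=I$, and \eqref{eq:root} gives $\omega=\omega_0$.
\end{proof}

\section{Openness}\label{se:open}

In this section, traces and inner products of real $(1,1)$--forms refer to $\eta$. That is, at a point where $\eta=\sum\sigma_{p\bar p}$,
\[
   \tr\beta=\sum_p\beta_{p\bar p},\qquad \langle\beta,\gamma\rangle=\sum_{p,q}\beta_{p\bar q}\gamma_{q\bar p}.
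\]
We put $\Delta u=\tr Du$, and $\|\cdot\|$ is the norm of $L^2(X,\eta^n)$. We shall twice use the classical identity
\begin{equation}\label{eq:wedge}
   n(n-1)\,\beta\wedge\gamma\wedge\eta^{n-2}=\big(\tr\beta\,\tr\gamma-\langle\beta,\gamma\rangle\big)\,\eta^n .
\end{equation}
To check it, diagonalize $\beta$ by a unitary change of coordinates. Both sides become $\sum_{p\ne q}\beta_{p\bar p}\gamma_{q\bar q}\,\eta^n$.

Write $\omega=\omega_\varphi$, a metric of class $C^{k,\alpha}$, and let
\[
   \mathcal E=\Big\{u\in C^{k+2,\alpha}(X);\ \int_Xu\,\eta^n=0\Big\}.
\]
As $\eta$ is closed, $D(u\eta^{n-2})=Du\wedge\eta^{n-2}$. For $u$ near $0$ in $\mathcal E$ the form $\varphi+u\eta^{n-2}$ lies in $\mathcal P(\omega_0)$. For such $u$ and for $b\in\R$, set
\[
   N(u,b)=\log\frac{\omega^n_{\varphi+u\eta^{n-2}}}{\omega_0^n}+b\ \in\ C^{k,\alpha}(X).
\]

\begin{prop}\label{pr:lin}
The map $N$ is smooth, and its derivative at any point $(0,b)$ is $(u,c)\mapsto\rho\,Lu+c$, where
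\[
   Lu=\Delta u-\langle\chi,Du\rangle,\qquad \chi=\frac{\omega}{\tr\omega},\qquad
   \rho=\frac{\tr\omega}{(n-1)^2}\,\frac{\eta^n}{\omega^n}.
\]
\end{prop}

\begin{proof}
By \eqref{eq:root},
\[
   N(u,b)=\frac1{n-1}\log\frac{\det(\omega^{n-1}+Du\wedge\eta^{n-2})}{\det(\omega_0^{n-1})}+b .
\]
The quotient is a polynomial in $Du$ with $C^{k,\alpha}$ coefficients, and $\log$ is smooth on the positive functions in the Banach algebra $C^{k,\alpha}(X)$. So $N$ is smooth. At $\Theta=\omega^{n-1}$ we have $\Theta^{-1}=G^T/\det G$, so the derivative of $\log\det$ in a direction $\dot\Theta$ is
\[
   \frac{1}{\det G}\sum_{p,q}G_{p\bar q}\dot\Theta_{p\bar q}=\frac{n\,\dot\Theta\wedge\omega}{\omega^n}.
\]
Take $\dot\Theta=Du\wedge\eta^{n-2}$, and apply \eqref{eq:wedge} with $\beta=Du$ and $\gamma=\omega$.
\end{proof}

The eigenvalues $\lambda_p$ of $\chi$ are positive and sum to $1$. Hence each is less than $1$, and $|\chi|^2=\sum\lambda_p^2<\sum\lambda_p=1$. Since $X$ is compact, we obtain
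\begin{equation}\label{eq:small}
   \eta-\chi>0,\qquad \kappa:=\max_X|\chi|<1 .
\end{equation}
In particular $Lu=\langle\eta-\chi,Du\rangle$ is elliptic, with $C^{k,\alpha}$ coefficients. Theorem~\ref{th:open} reduces to the following lemma.

\begin{lemm}\label{le:solve}
For each $h\in C^{k,\alpha}(X)$ there is exactly one $u\in\mathcal E$ such that $Lu-h$ is constant.
\end{lemm}

\begin{proof}[Proof of Theorem~\ref{th:open}]
By Lemma~\ref{le:solve}, the map $L:\mathcal E\to C^{k,\alpha}(X)$ is injective and its image has codimension at most one. The same holds for $\rho L$, because $\rho$ is a positive $C^{k,\alpha}$ function. The image of $\rho L$ does not contain the constant $1$: at a maximum point of $u$ we have $Du\le0$, and so $Lu\le0$. Therefore the derivative in Proposition~\ref{pr:lin} is a bijection from $\mathcal E\times\R$ to $C^{k,\alpha}(X)$.

We have $f=N(0,b_0)$ for a constant $b_0$. By the inverse function theorem, every $g$ close to $f$ in $C^{k,\alpha}(X)$ equals $N(u,b)$ for some $(u,b)$. With $\psi=\varphi+u\eta^{n-2}$, this reads $e^b\omega_\psi^n=e^g\omega_0^n$. If $g\in\mathcal F^{k,\alpha}(X)$, integration gives $e^b\int_X\omega_\psi^n=\int_X\omega_0^n$, and hence $M(\psi)=g$.
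\end{proof}

It remains to prove Lemma~\ref{le:solve}. Let $\mathcal H$ and $\mathcal L$ be the subspaces of $W^{2,2}(X)$ and $L^2(X)$, respectively, on which $\int_Xu\,\eta^n=0$. We quote two textbook facts; see \cite[Chapter 6]{War} and \cite[Theorem 9.19]{GT}. The first applies because, $\eta$ being K\"ahler, $\Delta$ is a constant multiple of the Laplace--Beltrami operator.

\begin{Poisson}
The map $\Delta:\mathcal H\to\mathcal L$ is an isomorphism.
\end{Poisson}

\begin{Regularity}
Let $u\in W^{2,2}_{\mathrm{loc}}$ satisfy a linear second order elliptic equation almost everywhere in a Euclidean domain. If the coefficients and the right side are locally $C^{k,\alpha}$, where $k\ge0$ and $0<\alpha<1$, then $u$ is locally $C^{k+2,\alpha}$.
\end{Regularity}

\begin{proof}[Proof of Lemma~\ref{le:solve}]
For smooth $u$, Stokes' theorem gives $\int_XDu\wedge Du\wedge\eta^{n-2}=0$. By \eqref{eq:wedge} with $\beta=\gamma=Du$, this says
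\begin{equation}\label{eq:iso}
   \|Du\|=\|\Delta u\| .
\end{equation}
By density, \eqref{eq:iso} holds for all $u\in\mathcal H$.

Give $\mathcal H$ the complete norm $\|\Delta u\|$. Let $\pi:L^2(X)\to\mathcal L$ be the orthogonal projection, which subtracts the mean. For $u\in\mathcal H$, the function $Lu-h$ is constant exactly when $\pi(Lu-h)=0$, that is, when $u$ is a fixed point of
\[
   S:\mathcal H\to\mathcal H,\qquad Su=\Delta^{-1}\pi\big(\langle\chi,Du\rangle+h\big).
\]
By \eqref{eq:small} and \eqref{eq:iso},
\[
   \|\Delta(Su-Sv)\|\le\|\langle\chi,D(u-v)\rangle\|\le\kappa\,\|D(u-v)\|=\kappa\,\|\Delta(u-v)\| .
\]
So $S$ is a contraction and has exactly one fixed point in $\mathcal H$. By interior regularity, applied in coordinate charts, this fixed point lies in $\mathcal E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cor} H.~O. Cordes, \emph{\"Uber die erste Randwertaufgabe bei quasilinearen Differentialgleichungen zweiter Ordnung in mehr als zwei Variablen}, Math. Ann. \textbf{131} (1956), 278--312.

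\bibitem{FWW} J.~Fu, Z.~Wang and D.~Wu, \emph{Form-type Calabi--Yau equations}, Math. Res. Lett. \textbf{17} (2010), 887--903; arXiv:0908.0577.

\bibitem{FWW2} J.~Fu, Z.~Wang and D.~Wu, \emph{Form-type Calabi--Yau equations on K\"ahler manifolds of nonnegative orthogonal bisectional curvature}, arXiv:1010.2022.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Mic} M.~L. Michelsohn, \emph{On the existence of special metrics in complex geometry}, Acta Math. \textbf{149} (1982), 261--295.

\bibitem{Str} A.~Strominger, \emph{Superstrings with torsion}, Nuclear Phys. B \textbf{274} (1986), 253--284.

\bibitem{Sz} G.~Sz\'ekelyhidi, \emph{Fully non-linear elliptic equations on compact Hermitian manifolds}, J. Differential Geom. \textbf{109} (2018), 337--378.

\bibitem{Tal} G.~Talenti, \emph{Sopra una classe di equazioni ellittiche a coefficienti misurabili}, Ann. Mat. Pura Appl. (4) \textbf{69} (1965), 285--304.

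\bibitem{TW} V.~Tosatti and B.~Weinkove, \emph{The Monge--Amp\`ere equation for $(n-1)$-plurisubharmonic functions on a compact K\"ahler manifold}, J. Amer. Math. Soc. \textbf{30} (2017), 311--346; arXiv:1305.7511.

\bibitem{War} F.~W. Warner, \emph{Foundations of Differentiable Manifolds and Lie Groups}, Graduate Texts in Mathematics 94, Springer, 1983.

\end{thebibliography}

\end{document}
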